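\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rrank}{rrank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex*}{Example}

\title[Twisted Schubert varieties by linear algebra]{Schubert subvarieties
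of generalized Severi-Brauer varieties by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $A$ be a central simple algebra of degree $n$ over an arbitrary field
$F$. Its right ideals of reduced rank $d$ form the generalized Severi-Brauer
variety $\SB(d,A)$, which becomes the Grassmannian $\Gr(d,n)$ over a
splitting field. Incidence conditions with a partial flag of right ideals
cut out subvarieties which become Schubert varieties. Does every twisted form
of a Schubert variety $X_\lambda$ in $\SB(d,A)$ come from such a flag? The
main theorem of Junkins, Krashen and Lemire \cite{JKL} says that it does. It
is stated in terms of the set $E_\lambda$ of irredundant conditions defining
$X_\lambda$ (see Definition~\ref{def:essential}).

\begin{thm*}[\ref{thm:main}]
Let $K/F$ be any splitting field of $A$. There is a closed subvariety
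$P\subseteq\SB(d,A)$ such that $P_K$ is a Schubert variety $X_\lambda$ if
and only if $\ind(A)\mid\gcd(\overline{E_\lambda})$. For each such $P$ there
is a unique flag of right ideals $I_a\subset A$, $a\in\overline{E_\lambda}$,
with $\rrank(I_a)=a$, such that for every field extension $L/F$,
$$
P(L)=\{J\in\SB(d,A)(L)\mid \rrank(J\cap (I_a)_L)\ge j
\text{ for all }(j,a)\in E_\lambda\}.
$$
\end{thm*}

The proof in \cite{JKL} first treats smooth Schubert varieties, building on
work of Artin \cite{Ar82} and Krashen \cite{Kr08}. It reaches the general
case by passing repeatedly to components of the singular locus. This requires
the description of those components by hooks, an analysis of iterated hooks,
and a descent at each stage.

We replace these steps by one identity of linear algebra. If $X_\lambda$ is
defined by a flag $V_\bullet$ in $V$ and $(j,a)\in E_\lambda$, then
$$
\Lambda^aV_a=\{u\in\Lambda^aV\mid u\wedge\Lambda^{d-j+1}W=0
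\text{ for all }W\in X_\lambda\}.
$$
This is checked in a basis (Lemma~\ref{lem:ann}). It recovers $V_a$ from the
points of $X_\lambda$ by solving linear equations, so $V_a$ descends whenever
$X_\lambda$ does. There is no induction and no division into smooth and
singular cases.

The fact that $X_\lambda$ determines these subspaces is not new. It follows
from the classical description of the parabolic stabilizer of $X_\lambda$.
The closest explicit statement known to us is due to Pi\~nero \cite{Pi16},
who works over finite fields and extends a result of Ghorpade and Kaipa
\cite{GK}. Uniqueness alone descends the flag only to the perfect closure of
$F$, over which the index may drop. Linear equations give both uniqueness and
rationality, so imperfect fields need no separate treatment. None of the
results just mentioned is used in our proof.

The paper \cite{JKL} goes on to show that $\CH^2(\SB(2,A))$ has no torsion
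when $\ind(A)\mid 12$. In the last section, which is independent of the
theorem above, we give a short proof of a slightly stronger statement.

\begin{thm*}[\ref{thm:chow}]
If $\ind(A)\mid 4m$ with $m$ odd and squarefree, then $\CH^2(\SB(2,A))$ is
torsion-free.
\end{thm*}

In degree $4$ we observe that this group has rank two and is generated by two
elements. This replaces the estimates for Schubert cycles in all
codimensions. A comparison of two vector bundles then replaces the motivic
decomposition.


\section{Schubert varieties and flags of ideals}

\subsection{Right ideals and subspaces}

We recall some standard facts from \cite[\S1]{KMRT}. The reduced rank of a
right ideal $I\subseteq A$ is $\rrank(I)=\dim_F(I)/n$. Write $A=\End_D(M)$
with $D$ a division algebra. The right ideals are the sets $\Hom_D(M,W)$ for
$D$-subspaces $W\subseteq M$, and $\Hom_D(M,W)$ has reduced rank
$\ind(A)\dim_D W$. Hence a flag of right ideals with prescribed reduced ranks
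in $\{1,\dots,n\}$ exists exactly when $\ind(A)$ divides all these ranks. For
a split algebra $\End(V)$ we identify right ideals with subspaces of $V$, and
$\SB(d,\End(V))$ with $\Gr(d,V)$. We write $F_s$ for a separable closure of
$F$; it splits $A$.

\subsection{Twisted forms defined by flags}

Fix a partition $\lambda$ with $n-d\ge\lambda_1\ge\dots\ge\lambda_d\ge0$, and
put
$$
c_i=n-d+i-\lambda_i,\qquad\text{so that}\qquad 1\le c_1<\dots<c_d\le n.
$$
A complete flag $0=V_0\subset V_1\subset\dots\subset V_n=V$ defines the
Schubert variety
$$
X_\lambda=\{W\in\Gr(d,V)\mid \dim(W\cap V_{c_i})\ge i
\text{ for } 1\le i\le d\},
$$
with its reduced structure. It is the closure of a cell isomorphic to an
affine space. It is therefore geometrically reduced, and its formation
commutes with field extension.

As in the definition of a twisted form in \cite{JKL}, we say that $P_K$
\emph{is a Schubert variety} $X_\lambda$ if it equals $X_\lambda$ as a
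subscheme of $\SB(d,A_K)$, for some complete flag of right ideals of $A_K$.
This is what the notation $P\otimes_FK\simeq X_\lambda$ means there.

\begin{defn}[\cite{JKL}, after Fulton]\label{def:essential}
Setting $\lambda_{d+1}=0$, let
$$
E_\lambda=\{(j,c_j)\mid\lambda_j>\lambda_{j+1}\},\qquad
\overline{E_\lambda}=\{c_j\mid\lambda_j>\lambda_{j+1}\}.
$$
The gcd of the empty set is taken to be $0$.
\end{defn}

The conditions indexed by $E_\lambda$ suffice to define $X_\lambda$. Indeed,
if $i<d$ and $\lambda_i=\lambda_{i+1}$, then $V_{c_i}$ is a hyperplane in
$V_{c_{i+1}}$, so the condition for $i+1$ implies the one for $i$. If
$\lambda_d=0$, the condition for $d$ is vacuous.

\begin{prop}\label{prop:easy}
Let $(I_a)_{a\in\overline{E_\lambda}}$ be a flag of right ideals of $A$ with
$\rrank(I_a)=a$. There is a reduced closed subscheme
$P_\lambda(I_\bullet)\subseteq\SB(d,A)$ whose points over every field
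extension $L/F$ are
\begin{equation}\label{eq:points}
\{J\in\SB(d,A)(L)\mid \rrank(J\cap (I_a)_L)\ge j
\text{ for all }(j,a)\in E_\lambda\}.
\end{equation}
Over every splitting field of $A$ it is a Schubert variety $X_\lambda$.
\end{prop}

\begin{proof}
By semicontinuity the conditions define a closed subset, which we give its
reduced structure. Over any splitting field, refine $I_\bullet$ to a complete
flag; the closed subset becomes the support of $X_\lambda$. It remains to see
that $P_\lambda(I_\bullet)$ is geometrically reduced. It stays reduced over
the separable extension $F_s$, so there it equals $X_\lambda$, which is
geometrically reduced.
\end{proof}

For the converse we must recover the flag from the subvariety. In the smooth
case, \cite{Kr08} and \cite{JKL}, following Artin \cite{Ar82}, apply Galois
descent to the sum and to the intersection of all the ideals it parametrizes.
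We keep this idea of descending a linear object built from the points, and
carry it out in the exterior algebra.


\section{The annihilator of a Schubert variety}

\subsection{Definition and computation}

Fix $(j,a)\in E_\lambda$. For a set $Y$ of $d$-dimensional subspaces of $V$,
put
$$
\Ann(Y)=\{u\in\Lambda^aV\mid u\wedge\Lambda^{d-j+1}W=0
\text{ for all }W\in Y\}.
$$
If $U\subseteq V$ has dimension $a$, then $\Lambda^aU\wedge\Lambda^{d-j+1}W$
vanishes exactly when the image of $W$ in $V/U$ has dimension at most $d-j$.
Thus
\begin{equation}\label{eq:incidence}
\Lambda^aU\subseteq\Ann(Y)\iff\dim(W\cap U)\ge j\text{ for all }W\in Y.
\end{equation}

\begin{lem}\label{lem:ann}
$\Ann(X_\lambda)=\Lambda^aV_a$.
\end{lem}

\begin{proof}
The inclusion $\supseteq$ follows from \eqref{eq:incidence}. For the other,
choose a basis $e_1,\dots,e_n$ with $V_i=\langle e_1,\dots,e_i\rangle$. Write
$u\in\Ann(X_\lambda)$ as $\sum u_Se_S$ in the induced basis of $\Lambda^aV$,
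indexed by the $a$-element subsets $S$ of $\{1,\dots,n\}$. We show that
$u_S=0$ for $S\ne\{1,\dots,a\}$.

Let $t_j<t_{j+1}<\dots<t_d$ be the $d-j+1$ smallest positive integers outside
$S$. Since $S\neq\{1,\dots,a\}$, we have $t_j\le a=c_j$. For $i>j$ we have
$$
t_i\le a+(i-j+1)\le c_i,
$$
first because $|S|=a$, and then because $\lambda_i<\lambda_j$. So
$e_{t_i}\in V_{c_i}$ for $j\le i\le d$. Choose $k\ge0$ such that
$$
W=V_k+\langle e_{t_j},\dots,e_{t_d}\rangle
$$
has dimension $d$; necessarily $k\ge j-1$. For $i\le k$, the space
$W\cap V_{c_i}$ contains $V_i$. For $k<i\le d$, the quotient
$W/(W\cap V_{c_i})$ is spanned by the $d-i$ vectors
$e_{t_{i+1}},\dots,e_{t_d}$. In both cases $\dim(W\cap V_{c_i})\ge i$, so
$W\in X_\lambda$.

It follows that $u\wedge e_{t_j}\wedge\dots\wedge e_{t_d}=0$. The coefficient
of $e_{S\cup\{t_j,\dots,t_d\}}$ in this product is $\pm u_S$, so $u_S=0$.
\end{proof}

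\begin{ex*}
For $n=4$, $d=2$ and $\lambda=[1,0]$ we have $E_\lambda=\{(1,2)\}$. Here
$X_\lambda$ is the section of the Klein quadric by its tangent hyperplane at
$V_2$. The lemma recovers $V_2$ as the pole of the hyperplane spanned by
$X_\lambda$.
\end{ex*}

\subsection{Galois descent of the flag}

We need two basic facts on fields of definition. If $P$ is a geometrically
reduced $F$-variety and $\Omega\supseteq F_s$ is algebraically closed, then
$P(F_s)$ is dense in $P(\Omega)$ \cite[AG.13.3]{Bo}. Every
$\Gal(F_s/F)$-stable $F_s$-subspace of $A\otimes_FF_s$ is the scalar
extension of a unique subspace of $A$ \cite[AG.14.2]{Bo}.

\begin{thm}\label{thm:main}
Let $K/F$ be any splitting field of $A$. There is a closed subvariety
$P\subseteq\SB(d,A)$ such that $P_K$ is a Schubert variety $X_\lambda$ if and
only if $\ind(A)\mid\gcd(\overline{E_\lambda})$. Each such $P$ equals
$P_\lambda(I_\bullet)$ for a unique flag of right ideals
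$(I_a)_{a\in\overline{E_\lambda}}$ of $A$ with $\rrank(I_a)=a$. In
particular, $P(L)$ is given by \eqref{eq:points} for every field extension
$L/F$.
\end{thm}

\begin{proof}
Such flags exist if and only if $\ind(A)\mid\gcd(\overline{E_\lambda})$. By
Proposition~\ref{prop:easy}, it suffices to show that a given $P$ comes from
exactly one flag.

Let $\Omega$ be an algebraic closure of $K$, and take $F_s$ inside $\Omega$.
Fix an isomorphism $A_{F_s}\cong\End(F_s^n)$ and put $V=\Omega^n$. By
hypothesis $P_\Omega$ is the Schubert variety $X_\lambda$ of some flag
$V_\bullet$ in $V$. In particular $P$ is geometrically reduced, so $P(F_s)$
is dense in $X_\lambda$.

Let $(j,a)\in E_\lambda$. For fixed $u$, the condition
$u\wedge\Lambda^{d-j+1}W=0$ is closed in $W$. Density and Lemma~\ref{lem:ann}
therefore give
\begin{equation}\label{eq:line}
\Ann(P(F_s))=\Ann(X_\lambda)=\Lambda^aV_a.
\end{equation}
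The left side is defined by linear equations with coefficients in $F_s$, so
this line has a generator $u\in\Lambda^aF_s^n$. Hence
$V_a=\{v\mid v\wedge u=0\}$ is defined over $F_s$, and corresponds to a right
ideal $I\subset A_{F_s}$.

By \eqref{eq:incidence} and \eqref{eq:line}, $I$ is the only right ideal of
$A_{F_s}$ of reduced rank $a$ such that
\begin{equation}\label{eq:unique}
\rrank(J\cap I)\ge j\quad\text{for all }J\in P(F_s).
\end{equation}
The action of $\Gal(F_s/F)$ on $A\otimes_FF_s$ preserves right ideals,
intersections and reduced ranks, and it permutes $P(F_s)$. It therefore
stabilizes $I$. So $I=(I_a)_{F_s}$, where $I_a=I\cap A$ is a right ideal of
$A$ of reduced rank $a$.

The ideals $I_a$ are nested because the $V_a$ are. The closed subschemes $P$
and $P_\lambda(I_\bullet)$ both become $X_\lambda$ over $\Omega$, so they are
equal. Finally, the ideals of any flag defining $P$ satisfy
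\eqref{eq:unique} over $F_s$, so the flag is unique.
\end{proof}


\section{Cycles of codimension two}

\subsection{Preliminaries}

Let $X=\SB(2,A)$, and let $\cS$ be the tautological rank $2$ bundle on
$X_{F_s}$. By Hilbert's Theorem~90, the Picard groups of $X$ and $\SB(A)$
inject into those over $F_s$, so they are torsion-free. Besides the basic
properties of Chow groups and Chern classes, we use the following three
results. Each is also an input, in some form, to \cite{JKL}.

\begin{enumerate}
\item[(a)] For an integral closed subvariety $Z$ of codimension $2$ in a
smooth projective variety, $c_2(\OO_Z)=-[Z]$
\cite[Examples 15.3.1 and 15.3.6]{Fu}. Thus $c_2(K_0(X))$ generates
$\CH^2(X)$.

\item[(b)] Let $\deg(A)=4$. The map $K_0(X)\to K_0(X_{F_s})$ is injective,
and $K_0(X)$ has a basis of classes of vector bundles $\EE_{kl}$,
$2\ge k\ge l\ge0$. Over $F_s$, the bundle $\EE_{kl}$ is a sum of
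$\ind(A^{\otimes(k+l)})$ copies of
$\Sym^{k-l}\cS\otimes(\det\cS)^{\otimes l}$ \cite{LSW,Pa94}.

\item[(c)] If $\ind(A)$ is $1$ or a prime, then $\CH^2(\SB(A))$ is
torsion-free \cite{Ka95}.
\end{enumerate}

Bounding $\CH^2$ by Chern classes of generators of $K_0$ follows Karpenko's
approach to ordinary Severi-Brauer varieties \cite{Ka98}.

\subsection{Algebras of degree four}

\begin{prop}\label{prop:four}
If $\deg(A)=4$, then $\CH^2(X)\cong\ZZ^2$.
\end{prop}

\begin{proof}
Put $r=\ind(A)=\ind(A^{\otimes3})$ and $e=\ind(A^{\otimes2})$. Then
$e\mid r\mid4$. Also $e\mid 6$, since $A^{\otimes2}$ is Brauer equivalent to
the exterior square of $A$, which has degree $6$ \cite[\S3.A]{KMRT}. Hence
$e\in\{1,2\}$.

Write $\EE=\EE_{10}$, $\GG=\EE_{11}$ and $h=c_1(\GG)$. The bundle $\GG$ has
rank $e$, while $\EE_{00}$ and $\EE_{22}$ are line bundles. Over $F_s$, the
first Chern classes of
$\EE_{00},\EE_{10},\EE_{11},\EE_{20},\EE_{21},\EE_{22}$ are
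$0,r,e,3e,3r,2$ times $c_1(\cS)$. All these numbers are multiples of $e$, so
$\Pic(X)=\ZZ h$. Consequently, modulo $\ZZ h^2$, the class $c_2$ is additive
on $K_0(X)$ and is unchanged by dualizing or by tensoring with a line bundle.

In $K_0(X)$ we have
$$
[\EE_{21}]=[\EE^*\otimes\EE_{22}],\qquad
[\EE_{20}]=[\GG^*]+\tfrac{4e}{r}[\EE]-6e.
$$
By (b) these may be checked over $F_s$. There the first follows from
$\cS\cong\cS^*\otimes\det\cS$, and the second from the Koszul relation
$$
[\det\cS^*]=[\Lambda^2(\OO^4/\cS)]=6-4[\cS]+[\Sym^2\cS].
$$
By (a), the group $\CH^2(X)$ is therefore generated by $h^2$, $c_2(\EE)$ and
$c_2(\GG)$.

If $e=1$, then $c_2(\GG)=0$. If $e=2$, then $\GG\otimes\GG^*$ is trivial over
$F_s$, so its class in $K_0(X)$ is $4$, and
$$
0=c_2(\GG\otimes\GG^*)=4c_2(\GG)-h^2.
$$
In either case two generators suffice. Over $F_s$, the classes $h^2$ and
$c_2(\EE)$ become $e^2c_1(\cS)^2$ and $rc_2(\cS)+\binom r2c_1(\cS)^2$, which
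are linearly independent in $\CH^2(\Gr(2,4))$. An abelian group with two
generators and rank two is free.
\end{proof}

\subsection{Changing the degree}

The next lemma is an instance of the double fibration argument used to define
Chow groups of classifying spaces \cite{To99}.

\begin{lem}\label{lem:degree}
If $A$ has degree $n\ge4$ and is Brauer equivalent to an algebra $B$ of
degree $4$, then $\CH^2(\SB(2,A))\cong\CH^2(\SB(2,B))$.
\end{lem}

\begin{proof}
Write $A=\End_D(M)$ and $B=\End_D(N)$, and put $X'=\SB(2,B)$. The universal
ideals correspond to $D$-stable subbundles $\cW\subset M\otimes\OO_X$ and
$\cW'\subset N\otimes\OO_{X'}$. Consider the vector bundles
$$
\Hom_D(N\otimes\OO_X,\cW)\to X,\qquad
\Hom_D((N\otimes\OO_{X'})/\cW',M\otimes\OO_{X'})\to X'.
$$
The open set of surjections in the first is isomorphic to the open set of
injections in the second. Indeed, both are the variety $U$ of $D$-linear maps
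$N\to M$ of reduced rank exactly $2$, which maps to $X$ by taking the image
and to $X'$ by taking the kernel.

Over $F_s$, the fibres of the two bundles are the spaces of $2\times4$ and of
$n\times2$ matrices. The matrices of rank at most $1$ have codimension $3$
and $n-1\ge3$ in these spaces. Homotopy invariance and localization now give
$\CH^2(X)\cong\CH^2(U)\cong\CH^2(X')$.
\end{proof}

\subsection{Algebras of composite index}

As in \cite{Ka98,JKL}, we work one prime at a time. The projective bundle
step for odd primes also appears in \cite[Prop.~6.12]{Do}.

\begin{thm}\label{thm:chow}
If $\ind(A)\mid4m$ with $m$ odd and squarefree, then $\CH^2(\SB(2,A))$ is
torsion-free. In particular this holds if $\ind(A)\mid12$.
\end{thm}

\begin{proof}
We show that there is no $p$-torsion for any prime $p$. Choose a finite
extension $L/F$ of degree prime to $p$ which splits the prime-to-$p$ part of
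$A$. Restriction to $L$ followed by the norm is multiplication by $[L:F]$, so
restriction is injective on $p$-torsion. We may thus assume that
$\ind(A)\mid4$ if $p=2$, and that $\ind(A)\mid p$ if $p$ is odd.

Let $p=2$. If $n\le3$, then $X$ is a point or a projective plane. If $n\ge4$,
apply Lemma~\ref{lem:degree} and Proposition~\ref{prop:four}.

Let $p$ be odd, and let $Z$ be the variety of flags $I\subset J$ of right
ideals of reduced ranks $1$ and $2$. It parametrizes a point of $\SB(A)$
together with a line through it, so it is the projectivized tangent bundle of
$\SB(A)$. The groups $\CH^i(\SB(A))$ are torsion-free for $i\le2$, by (c) and
the remark on Picard groups. By the projective bundle theorem, so is
$\CH^2(Z)$. On the other hand, $\pi\colon Z\to X$ is a smooth conic bundle,
and its relative tangent bundle $T_\pi$ has degree $2$ on the fibres. Any
torsion class $\alpha\in\CH^2(X)$ therefore satisfies
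$$
2\alpha=\pi_*\bigl(c_1(T_\pi)\cdot\pi^*\alpha\bigr)=0,
$$
so there is no $p$-torsion.
\end{proof}


\end{document}
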